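\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=violet,linkcolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Zigzags in Combinatorial Refraction Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $G$ on $n$ vertices determines a refraction billiard system in an $(n-1)$-dimensional torus, and $G$ is called \emph{expelling} when this system has no contractible trajectory. Defant and Liu showed that the expelling graphs are exactly the bipartite graphs. We give a short, self-contained proof that works with the coordinates of the beam of light and does not pass through toric promotion. In a bipartite graph, a linear function grows steadily along the beam. In any other graph, a chordless odd cycle yields a zigzag of inequalities that each refraction turns into its own mirror image, and this traps the beam.
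\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Combinatorial Refraction Billiards}
In \dfn{refraction billiards}, a beam of light that reaches a wall passes through it and leaves with the negative of the velocity that a reflection would have given it. Such systems have mostly been studied in the plane \cite{BDFI,DDRS}. For instance, Davis, DiPietro, Rustad, and St Laurent \cite[Theorem~3.6]{DDRS} found a periodic trajectory in every arrangement of an odd number (at least $3$) of pairwise nonparallel lines. Adams, Defant, and Striker \cite{ADS} brought refraction into \dfn{combinatorial billiards} \cite{BDHKL,DJ,Zhu} by means of the following system, which makes sense in every dimension.

Fix $n\geq 2$, write $[n]=\{1,\ldots,n\}$, and let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$. The light travels in the subspace $V\subseteq\RR^n$ of vectors with coordinate sum $0$. We write $\pi\colon\RR^n\to V$ for the orthogonal projection, which subtracts from each coordinate the mean of all the coordinates. Each of the hyperplanes
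\[\HH_{i,j}^k=\{\gamma\in V:\gamma_i-\gamma_j=k\}\qquad(1\leq i<j\leq n,\ k\in\ZZ)\]
is declared to be either a \dfn{metalens}, which refracts light, or a \dfn{window}, which has no effect on it. A \dfn{trajectory} is the path of a beam that starts away from all of these hyperplanes with velocity $\pm\pi(e_a)$ for some $a\in[n]$. (In \cite{DL}, the same directions are specified by the vectors $\pm\delta^{(a)}=\mp n\pi(e_a)$.)

\subsection{Toric Billiards and Homology}
Given a simple graph $G=([n],E)$, we make $\HH_{i,j}^k$ a metalens precisely when $\{i,j\}\in E$. The system is then invariant under translation by the lattice $Q^\vee=V\cap\ZZ^n$, so it descends along the quotient map $\qq\colon V\to\TT=V/Q^\vee$. The image of a trajectory under $\qq$ is a \dfn{toric trajectory}; it is always a closed loop (see Lemma~\ref{lem:bounded}). Following a suggestion of Galashin, Adams, Defant, and Striker \cite{ADS} asked when such loops are contractible. Defant and Liu \cite{DL} took up this question and introduced the following term.

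\begin{definition}
The graph $G$ is \dfn{expelling} if it has no contractible toric trajectory. By convention, the one-vertex graph is also expelling.
\end{definition}

\subsection{Main Result and Outline}
Defant and Liu proved that the expelling graphs are the bipartite graphs \cite[Theorem~3.1]{DL}. Their proof, the only earlier one we know of, rests on the discretization from \cite{ADS}. It replaces a beam by a walk in the affine symmetric group, projects this walk to an orbit of refractive toric promotion, encodes the orbit by stone and coin diagrams, and detects contractibility with winding vectors. For a nonbipartite graph, it then follows a \emph{pleasant} stone diagram through a full lap of the coin around an induced odd cycle, keeping track of positions until a pleasant diagram reappears.

We reprove the theorem without any of these objects and without quoting any result from \cite{ADS,DL}. In Section~\ref{sec:prelim}, we read the coordinates of a beam as the positions of $n$ particles on a line. Section~\ref{sec:expelling} contains the proof. The bipartite case comes down to one linear function. In the nonbipartite case, we record only the relative order of particles that are adjacent on the odd cycle. This information reproduces itself after a \emph{single} refraction, so there is no lap to follow.

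Two ideas are retained from \cite{DL}: in a bipartite graph the direction of motion is tied to the side of the bipartition, and in a nonbipartite graph one should cluster the vertices of an induced odd cycle. The passage between billiards and colliding particles is classical (see, e.g., \cite{GM}). Our moving particle plays the role of the coin in \cite{ADS,DL}, and particles that move one at a time also appear in the event-chain algorithm of Bernard, Krauth, and Wilson \cite{BKW}.

We close in Section~\ref{sec:future} with two problems that the argument leaves open.

\section{Preliminaries}\label{sec:prelim}

Place particles $1,\ldots,n$ on the real line at positions $x_1,\ldots,x_n$ that are distinct modulo $1$. One particle, the \dfn{runner}, moves left or right at unit speed while the others rest. Two particles $a$ and $b$ \dfn{meet} when $x_a-x_b\in\ZZ$. The motion $x(t)\in\RR^n$ is governed by one rule:
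\begin{quote}
\emph{When the runner meets one of its neighbors in $G$, it stops, and that neighbor starts running in the opposite direction. The runner ignores all other particles.}
\end{quote}
A runner that stops takes the place of its successor modulo $1$, so the resting particles always occupy the same $n-1$ distinct points of $\RR/\ZZ$. Hence, the runner meets only one particle at a time, and the time between consecutive meetings is bounded away from $0$. The rule is also unchanged when time is reversed. Thus, $x(t)$ is defined for all $t\in\RR$.

\begin{lemma}\label{lem:particles}
The trajectories are exactly the curves $\pi(x(t))$.
\end{lemma}

\begin{proof}
Every allowed starting point and velocity arises in this way. Since $\pi$ preserves differences of coordinates, $\pi(x(t))$ hits a metalens exactly when the runner $a$ meets a neighbor $b$. Reflection in this metalens acts on velocities by exchanging coordinates $a$ and $b$, so refraction turns $\pm\pi(e_a)$ into $\mp\pi(e_b)$. This is what the rule prescribes.
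\end{proof}

The next lemma is stated in \cite[Section~1.3]{DL}; we prove it to keep the article self-contained.

\begin{lemma}\label{lem:bounded}
For every trajectory $\gamma$, the toric trajectory $\qq\circ\gamma$ is a closed loop. This loop is contractible if and only if $\gamma$ is bounded.
\end{lemma}

\begin{proof}
Write $\gamma=\pi\circ x$. At each meeting, record the positions modulo $1$, the incoming runner, and its direction. Only finitely many records are possible along $x$, and each determines both the next one and the previous one. Hence, $x(t+P)=x(t)+z$ for some $P>0$ and $z\in\ZZ^n$. As $n\pi(z)\in Q^\vee$, the number $nP$ is a period of $\qq\circ\gamma$. For any period $T>0$ of $\qq\circ\gamma$, the difference $\gamma(t+T)-\gamma(t)$ is a constant $\xi\in Q^\vee$. Because $V$ is the universal cover of $\TT$, the loop is contractible if and only if $\xi=0$, and this holds if and only if $\gamma$ is bounded.
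\end{proof}

\section{Characterization of Expelling Graphs}\label{sec:expelling}

\begin{theorem}[Defant--Liu \cite{DL}]\label{thm:expelling}
The expelling graphs are exactly the bipartite graphs.
\end{theorem}

The one-vertex graph is covered by convention. For $n\geq 2$, Lemma~\ref{lem:bounded} reduces the theorem to the next two propositions.

\begin{proposition}\label{prop:bipartite}
If $G$ is bipartite, then every trajectory is unbounded.
\end{proposition}

\begin{proof}
Partition $[n]$ into two nonempty independent sets $X$ and $Y$. Given a trajectory $\pi(x(t))$, name these sets so that the first runner either belongs to $X$ and runs right or belongs to $Y$ and runs left. Each refraction switches both the set and the direction, so the same is true of every later runner. Therefore,
\[f(x)=\frac{1}{|X|}\sum_{a\in X}x_a-\frac{1}{|Y|}\sum_{b\in Y}x_b\]
always increases at rate at least $1/n$. Since $f(\pi(x))=f(x)$, the trajectory is unbounded.
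\end{proof}

\begin{proposition}\label{prop:odd}
If $G$ is not bipartite, then some trajectory is bounded.
\end{proposition}

\begin{proof}
A shortest odd cycle $C$ of $G$ has no chord. Label its vertices $1,\ldots,\ell$ in cyclic order, and let $I=(-\frac14,\frac14)$. Choose positions, distinct modulo $1$, so that the particles not in $C$ lie outside $I+\ZZ$, while the particles of $C$ lie in $I$ and form the \dfn{zigzag}
\begin{equation}\label{eq:before}
x_1<x_2>x_3<\cdots>x_\ell<x_1,\qquad\text{with particle $1$ running right.}
\end{equation}
The $\ell$ signs alternate, and the first agrees with the last because $\ell$ is odd. (For example, put $2,4,\ldots,\ell-1$ to the right of particle $1$, and put $3,5,\ldots,\ell$ to its left.)

On its way to $x_2$, particle $1$ stays in $I$. Its only neighbors in $I+\ZZ$ are $2$ and $\ell$, and $\ell$ is behind it. So it stops at $x_2$, and particle $2$ sets off to the left. An instant later, the first inequality in \eqref{eq:before} has been reversed and the others still hold. Reading the cycle from $2$, we now have
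\begin{equation}\label{eq:after}
x_2>x_3<\cdots>x_\ell<x_1>x_2,\qquad\text{with particle $2$ running left.}
\end{equation}
This is \eqref{eq:before} for the cyclic order $2,\ldots,\ell,1$, with left and right exchanged. The same step therefore repeats forever. The particles of $C$ never leave $I$, and the other particles never move, so $\pi(x(t))$ is bounded.
\end{proof}

\begin{example}
Take $\ell=5$, and measure $(x_1,\ldots,x_5)$ in units of $\frac1{24}$. Below are an initial zigzag and the positions at the first five refractions, with an arrow over the departing runner:
\begin{align*}
&(\overrightarrow{3},4,2,5,1)\ \leadsto\ (4,\overleftarrow{4},2,5,1)\ \leadsto\ (4,2,\overrightarrow{2},5,1)\\
\leadsto\ {}&(4,2,5,\overleftarrow{5},1)\ \leadsto\ (4,2,5,1,\overrightarrow{1})\ \leadsto\ (\overleftarrow{4},2,5,1,4).
\end{align*}
Each runner stays between its two neighbors on $C$. Particle $3$ passes particle $1$ along the way, but these two are not adjacent, so the proof has no need to record it.
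\end{example}

\section{Future Directions}\label{sec:future}

\subsection{Nonperiodic Arrangements}
For an arbitrary set of metalenses, the effect of a meeting between $a$ and $b$ may depend on the integer $x_a-x_b$, but both proofs in Section~\ref{sec:expelling} still apply. The first shows that all trajectories are unbounded if the pairs $\{i,j\}$ for which some $\HH_{i,j}^k$ is a metalens form a bipartite graph. The second, in which the beam only hits hyperplanes with $k=0$, gives a bounded trajectory if the pairs for which $\HH_{i,j}^0$ is a metalens form a nonbipartite graph. Is there a simple criterion that covers all sets of metalenses?

\subsection{Reflections and Refractions}
The systems in \cite{ADS} may also contain mirrors, and Defant and Liu \cite[Section~9.2]{DL} ask for an analogue of Theorem~\ref{thm:expelling} in that generality. At a mirror, the runner stops and the particle it meets continues in the \emph{same} direction. The two particles then keep their relative order, so the step from \eqref{eq:before} to \eqref{eq:after} is no longer available. It would be interesting to find a substitute for the zigzag in this setting.

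\end{document}
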